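\documentclass[notitlepage]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Geometrical formula for the relaxation time of facilitated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
Kinetically constrained models (KCMs) with continuous degrees of freedom
describe diffusion in a configuration space whose metric is set by the
constraints. Whitelam and Garrahan argued that the geodesics of this
metric control relaxation at low temperature. Here we prove a
quantitative form of their picture for many-body systems. We consider
local constraints that increase with mobility and satisfy a doubling
condition, as polynomial constraints do. The relaxation rate is then
equal, up to constant factors, to the smallest value of
$T\sum_\mu \ell_\mu^{-2}$ over boxes in configuration space, where the
$\ell_\mu$ are the geodesic widths of the box. The constants do not
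depend on system size, temperature or the form of the energy. For
power-law constraints on a lattice of any dimension, the formula locates
exactly a transition at which the relaxation time becomes infinite.
Beyond it the persistence function decays algebraically, with the same
exponent as the distribution of geodesic distances. Several examples are
worked out.
\end{abstract}

\section{Introduction}

In the dynamic facilitation view of glass formers, slow relaxation
originates in the rules for local motion rather than in thermodynamics
\cite{Garrahan-Chandler}. KCMs such as the Fredrickson-Andersen (FA)
\cite{FA} and East \cite{East} models make this idea concrete (see
\cite{Ritort-Sollich,book} for reviews). Whitelam and Garrahan \cite{WG}
extended KCMs to continuous mobility fields, and observed that the
constraints then define a metric on configuration space. They argued
from the dynamical action that low temperature trajectories stay close
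to geodesics, and supported this with simulations of a model of two
variables. Their argument does not give a relaxation time, and does not
control fluctuations in a large system.

Related ideas have since been pursued in several directions. Wang and
Stratt \cite{Wang-Stratt} connected the diffusion constants of liquids
to geodesic lengths in the energy landscape, heuristically and
numerically. The covariant description of state-dependent diffusion
\cite{Graham} continues to be developed \cite{Yasuda}. For discrete KCMs
there is now a rigorous theory of the spectral gap, based on bootstrap
percolation \cite{book,CMRT,MT}, in which a finite blocked cluster simply
destroys ergodicity. In a continuous model such a cluster may or may not
be able to free itself, and the metric is needed to decide.

The closest rigorous links between a metric and a diffusion come from
analysis. Geodesic distance governs transition probabilities at short
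times \cite{Hino-Ramirez}. It also governs eigenvalues and Poincar\'e
inequalities of subelliptic and Grushin operators
\cite{Fefferman-Phong,Franchi-Lanconelli,Robinson-Sikora}, but with
constants that depend on the number of variables. Dimension-free bounds
are available given non-negative curvature \cite{Milman} or an underlying
product structure for the dynamics \cite{BGS}. In a KCM the variables
constrain one another, and the curvature is unbounded below already for
two sites \cite{WG}.

In this paper we prove that the metric fixes the relaxation time of a
continuous KCM to within a factor that is independent of the number of
sites and of temperature. To our knowledge this is the first such result
for these models. It holds on any graph of bounded degree, and reduces
the search for the slowest mode to a minimisation over boxes. We use it
to determine exactly which power-law constraints on a lattice relax
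exponentially. For all the others we find the exponent with which the
persistence function decays.

We state the formula in section \ref{formula} and derive it in section
\ref{derivation}. Section \ref{examples} applies it to simple examples.
Sections \ref{lattice} and \ref{persistence} deal with lattice models,
and section \ref{conclusions} contains our conclusions.

\section{Geometrical formula for the relaxation time}
\label{formula}

We work in the setting of Ref.\ \cite{WG}. Each site $\mu=1,\ldots,N$
carries a real mobility $x^\mu$, and the energy is
$H=\sum_\mu f_\mu(x^\mu)$. The probability density obeys
\begin{equation}
\partial_t \mathcal{P}=\sum_\mu \partial_\mu \left[ \mathcal{C}_\mu(x)
\left( f_\mu'(x^\mu)+T\partial_\mu \right) \mathcal{P} \right],
\end{equation}
where $\mathcal{C}_\mu$ is the kinetic constraint. The associated metric
is
\begin{equation}
\label{metric}
ds^2=\sum_\mu \frac{(dx^\mu)^2}{\mathcal{C}_\mu(x)} .
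\end{equation}

We take each $f_\mu$ to be even, convex and non-constant, with
$f_\mu(0)=0$, so that there are no static barriers. The {\em thermal
width} $\sigma_\mu>0$ is defined by $f_\mu(\sigma_\mu)=T$. Each
$\mathcal{C}_\mu$ is continuous, non-negative and not identically zero,
and has three further properties.
\begin{enumerate}
\item[(i)] It depends only on the sites in a set $\partial\mu$ that does
not contain $\mu$. Each $\partial\mu$ has at most $z$ elements, and each
site lies in at most $z$ of these sets, for some $z\ge1$.
\item[(ii)] It is a non-decreasing function of each $|x^\nu|$.
\item[(iii)] It satisfies the doubling condition
$\mathcal{C}_\mu(2x)\le\Delta\,\mathcal{C}_\mu(x)$.
\end{enumerate}
A polynomial of degree $m$ in the $|x^\nu|$ with non-negative
coefficients satisfies (ii) and (iii) with $\Delta=2^m$, however small or
large its coefficients are.

Let $\langle\cdot\rangle$ be the average with weight $e^{-H/T}$, and
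write $\|F\|^2=\langle F^2\rangle$. The relaxation time $\tau$ is the
inverse spectral gap,
\begin{equation}
\label{gap}
\frac1\tau=\inf_F \frac{\mathcal{E}(F)}{\|F-\langle F\rangle\|^2},
\qquad
\mathcal{E}(F)=T\sum_\mu \left\langle \mathcal{C}_\mu\,(\partial_\mu F)^2
\right\rangle ,
\end{equation}
where $F$ runs over non-constant bounded Lipschitz functions. Observables
evolve with $e^{tL}$, where $-L$ is the self-adjoint operator defined by
the closure of $\mathcal{E}$ \cite{FOT}.

We next introduce the geometrical objects. A {\em cage} consists of a
non-empty set of sites $S$ and a box $\{|x^\mu|\le b_\mu\}$, with
$0<b_\mu\le\sigma_\mu$ for $\mu\in S$ and $b_\mu=\sigma_\mu$ for
$\mu\notin S$. Its {\em width} $\ell_\mu$ is the geodesic distance,
inside the box, from the plane $x^\mu=0$ to the face $x^\mu=b_\mu$. By
(ii), every path in the box has
$ds\ge|dx^\mu|/\sqrt{\mathcal{C}_\mu(b)}$. By (i), equality holds along
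the edge that ends at the corner $b$. This edge is therefore a shortest
path, and
\begin{equation}
\label{Gamma}
\ell_\mu=\frac{b_\mu}{\sqrt{\mathcal{C}_\mu(b)}} .
\qquad \mbox{We define} \qquad
\Gamma=\inf_{\rm cages}\ \sum_{\mu\in S}\frac{1}{\ell_\mu^{2}} .
\end{equation}

Our main result is the following. {\em There are positive constants
$K_1$ and $K_2$, depending only on $z$ and $\Delta$, such that every
model of this kind satisfies}
\begin{equation}
\label{main}
K_1\,T\,\Gamma\ \le\ \frac1\tau\ \le\ K_2\,T\,\Gamma .
\end{equation}
We abbreviate this as $\tau^{-1}\asymp T\Gamma$. The case $\Gamma=0$,
$\tau=\infty$ is included.

Equation (\ref{main}) has a direct meaning. A free particle with
diffusion constant $T$ escapes from a flat box of half-sides $\ell_\mu$
at the rate $(\pi^2/4)\,T\sum_\mu\ell_\mu^{-2}$. The many-body system
thus relaxes at the rate at which a free particle leaves the roomiest
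cage, with the sides measured in the metric (\ref{metric}). The energy
enters only through the thermal widths.

\section{Derivation of the formula}
\label{derivation}

We first change variables to $y^\mu=x^\mu/\sigma_\mu$, and put
$c_\mu(y)=T\mathcal{C}_\mu(x)/\sigma_\mu^2$ and
$h_\mu=b_\mu/\sigma_\mu$. Derivatives now refer to $y$, so that
\begin{equation}
\mathcal{E}(F)=\sum_\mu\left\langle c_\mu(\partial_\mu F)^2\right\rangle ,
\qquad
\frac{T}{\ell_\mu^2}=\frac{c_\mu(h)}{h_\mu^2}.
\end{equation}
In equilibrium the $y^\mu$ are independent. Each has a density
$\omega\propto e^{-u}$, with $u$ even and convex, $u(0)=0$ and $u(1)=1$.
Hence $\omega$ decreases with $|y|$, and varies by at most a factor $e$
on $[-1,1]$. Also $\omega(y+v)\le e^{-v}\omega(y)$ for $y\ge1$ and
$v\ge0$. It follows that
\begin{equation}
\label{onesite}
\int_y^\infty\omega\le2\omega(y)\ \ (y\ge0),\qquad
\tfrac14\le\omega(0)\le\tfrac e2,\qquad
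{\rm Prob}(|y|>v)\le e^{1-v}\ \ (v\ge1).
\end{equation}
If $\psi(0)=0$, integration by parts on each half-line and the first of
these bounds give $\|\psi\|^2\le4\langle|\psi\psi'|\rangle$. For any
function $\psi$ of one variable we therefore have
\begin{equation}
\label{hardy}
\|\psi-\psi(0)\|^2\le16\,\|\psi'\|^2 .
\end{equation}

{\em The upper bound.} Given a cage, let
\begin{equation}
\label{trial}
F=\prod_{\mu\in S}\sin(\pi y^\mu/h_\mu)\,{\bf 1}(|y^\mu|\le h_\mu),
\end{equation}
which has zero mean. For each factor $\psi$ we have
$\|\psi'\|^2\le e\pi^2h_\mu^{-2}\|\psi\|^2$ and
$\|\psi\|^2\ge h_\mu/4e$. Let $Y_\mu$ be the largest of $1$ and the
$|y^\nu|$ with $\nu\in\partial\mu\setminus S$. On the support of $F$,
properties (ii) and (iii) give
$c_\mu(y)\le\Delta^{\lceil\log_2Y_\mu\rceil}c_\mu(h)$. The variable
$Y_\mu$ is independent of the sites in $S$, and its tail is bounded by
(\ref{onesite}). Thus
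\begin{equation}
\label{upper}
\mathcal{E}(F)\le K_2\|F\|^2\sum_{\mu\in S}\frac{c_\mu(h)}{h_\mu^2},
\qquad
K_2=e\pi^2\Big(1+z\sum_{k\ge0}\Delta^{k+1}e^{1-2^k}\Big).
\end{equation}
This proves the right-hand inequality in (\ref{main}).

For the left-hand inequality we must show that no mode is much slower
than these. We do so in three steps.

{\em An uncertainty relation.} Consider the one-site operator with
quadratic form $\|\psi'\|^2$. By (\ref{hardy}) its spectrum lies in
$\{0\}\cup[1/16,\infty)$. Let $E_0$ be the projection on the constants,
and for $n\ge1$ let $E_n$ be the spectral projection on
$[4^{n-3},4^{n-2})$. We call $n$ the {\em level}, and write
$\hat n=\sum_n nE_n$ and $\Pi_m=E_0+\cdots+E_m$. Then
\begin{equation}
\label{levels}
\|\psi'\|^2\ge\frac1{64}\sum_{n\ge1}4^n\|E_n\psi\|^2 .
\end{equation}

A function of low level cannot concentrate near $y=0$. To see this, let
$\psi=\Pi_m\psi$, so that $\|\psi'\|\le2^{m-2}\|\psi\|$. For $y$ in
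$I=[-2^{-m},2^{-m}]$ we have
$\psi(y)^2\le2^{m-1}\int_I\psi^2+2\int_I|\psi\psi'|$, and so
$\omega(y)\psi(y)^2\le e\,2^m\|\psi\|^2$. Fix an integer $s\ge0$, to be
chosen below, and put $\beta=(2e\,2^{-s})^{1/2}$. Integrating over
$|y|\le2^{-s-m}$ shows that the operator
${\bf 1}(|y|\le2^{-s-m})\,\Pi_m$ has norm at most $\beta$.

Two orthogonal projections obey $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$. This is
the fact behind the Landau-Pollak uncertainty principle
\cite{Landau-Pollak}. Define the {\em depth} $k(y)$ as the least integer
$m\ge0$ with $|y|>2^{-s-m}$. We obtain the operator inequality
\begin{equation}
\label{uncertainty}
{\bf 1}(k(y)\le m)\ \ge\ \Pi_m-\beta .
\end{equation}

Any non-negative, non-increasing function $\phi$ on the non-negative
integers can be written
$\phi(k)=\phi(\infty)+\sum_m[\phi(m)-\phi(m+1)]\,{\bf 1}(k\le m)$.
Hence $\phi(k(y))\ge\phi(\hat n)-\beta\phi(0)$. Now let $\phi$ be a
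non-negative function of at most $z$ sites, non-increasing in each
argument. We replace depths by levels one site at a time. At each stage
the other arguments act on other sites and can be diagonalised, so the
error is at most $\beta\phi(0)$. Thus
\begin{equation}
\label{replace}
\phi(k(y))\ \ge\ \phi(\hat n)-z\beta\,\phi(0).
\end{equation}

{\em Reduced rates.} For a vector of levels $n=(n_1,\ldots,n_N)$, let
$2^{-n}$ be the point with coordinates $2^{-n_\nu}$, and define
\begin{equation}
r_\mu(n)=4^{n_\mu}\,c_\mu(2^{-n})\,{\bf 1}(n_\mu\ge1).
\end{equation}
This rate does not increase when the levels of other sites are raised.
For $n\ne0$, the cage with $h=2^{-n}$ and $S=\{\mu:n_\mu\ge1\}$ shows
that $\sum_\mu r_\mu(n)\ge T\Gamma$.

We cannot apply (\ref{replace}) to $r_\mu$ itself. The error would be
proportional to the rate of a site with fully mobile neighbours, which
can be far larger than $T\Gamma$. We therefore use smaller rates, which
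vary less. For a set of sites $X$ define
\begin{equation}
\label{reduced}
p_X(n)=\inf_{m\ge n}\ \sum_{\nu\in X\cup\{m>n\}}r_\nu(m).
\end{equation}
Here $m\ge n$ is meant componentwise, and $\{m>n\}$ is the set of sites
with $m_\nu>n_\nu$. We write $p_\mu$ for $p_{\{\mu\}}$. In words, one may
slow down the sites of $X$ by tightening the cage, but must then count
the escape rate of every site that has been tightened.

The essential property of (\ref{reduced}) is subadditivity,
\begin{equation}
\label{subadditive}
p_X(n)\le\sum_{\mu\in X}p_\mu(n).
\end{equation}
To prove it, take any $m^{(\mu)}\ge n$ for each $\mu\in X$, and let $m$
be their componentwise maximum. If $m_\nu>n_\nu$, choose $\mu$ with
$m^{(\mu)}_\nu=m_\nu$. If $\nu\in X$ and $m_\nu=n_\nu$, choose $\mu=\nu$.
In both cases $r_\nu(m)\le r_\nu(m^{(\mu)})$, and the term
$r_\nu(m^{(\mu)})$ occurs in the sum that defines $p_\mu(n)$. Different
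sites $\nu$ use different terms. Summing over $\nu$ and optimising the
$m^{(\mu)}$ gives (\ref{subadditive}).

We need four facts about the $p_\mu$.
\begin{enumerate}
\item[(a)] $0\le p_\mu(n)\le r_\mu(n)$. This follows by taking $m=n$.
\item[(b)] $p_\mu(n)$ does not increase when the levels of other sites
are raised. Indeed, let $n'\ge n$ with $n'_\mu=n_\mu$. Given $m\ge n$,
put $m'=\max(m,n')$. Then $\{m'>n'\}\subset\{m>n\}$. On
$\{\mu\}\cup\{m'>n'\}$ we have $m'_\nu=m_\nu$, and so
$r_\nu(m')\le r_\nu(m)$.
\item[(c)] $\sum_\mu p_\mu(n)\ge T\Gamma$ for $n\ne0$. This is
(\ref{subadditive}) with $X$ the set of all sites.
\item[(d)] Let $n^{[\mu]}$ be $n$ with the levels in $\partial\mu$ set to
zero. Any $m\ge n$ has $m\ge n^{[\mu]}$ and
$\{m>n^{[\mu]}\}\subset\partial\mu\cup\{m>n\}$. Hence
$p_\mu(n^{[\mu]})\le p_{\{\mu\}\cup\partial\mu}(n)$. By
(\ref{subadditive}) and (i),
\begin{equation}
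\label{leak}
\sum_\mu p_\mu(n^{[\mu]})\le(z+1)\sum_\mu p_\mu(n).
\end{equation}
\end{enumerate}

{\em The lower bound.} Expand $F=\sum_nF_n$ in joint eigenspaces of the
levels of all sites, so that $F_0=\langle F\rangle$. Fix $\mu$. Let
$\bar n$ denote the levels of the sites outside $\partial\mu$, among them
$\mu$ itself, and let $F_{\bar n}$ be the corresponding component of $F$.
Since $c_\mu$ depends only on $\partial\mu$, Eq.\ (\ref{levels}) and
orthogonality give
\begin{equation}
\label{step1}
\left\langle c_\mu(\partial_\mu F)^2\right\rangle\ge
\frac1{64}\sum_{\bar n:\,\bar n_\mu\ge1}4^{\bar n_\mu}
\left\langle c_\mu F_{\bar n}^2\right\rangle .
\end{equation}
Write $k(y)$ for the depths of the sites in $\partial\mu$. By (ii), (iii)
and (a),
\begin{equation}
4^{\bar n_\mu}c_\mu(y)\ \ge\ \Delta^{-s}\,r_\mu(\bar n,k(y))\ \ge\
\Delta^{-s}\,p_\mu(\bar n,k(y)) .
\end{equation}
By (b) we may apply (\ref{replace}) to $\phi=p_\mu(\bar n,\cdot)$.
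Inserting the result in (\ref{step1}) and summing over $\mu$, we find
\begin{equation}
\label{step2}
\mathcal{E}(F)\ge\frac{\Delta^{-s}}{64}\sum_n\|F_n\|^2
\sum_\mu\left[p_\mu(n)-z\beta\,p_\mu(n^{[\mu]})\right].
\end{equation}
Terms with $n_\mu=0$ vanish by (a). The series converges absolutely by
(\ref{levels}), because both $p_\mu(n)$ and $p_\mu(n^{[\mu]})$ are at
most $4^{n_\mu}c_\mu(1,\ldots,1)$.

Finally, choose $s$ to be the least integer with
$2^s\ge8e\,z^2(z+1)^2$, so that $z(z+1)\beta\le1/2$. By (\ref{leak}) the
negative terms in (\ref{step2}) remove at most half of the positive ones.
Then (c) gives
\begin{equation}
\mathcal{E}(F)\ge\frac{\Delta^{-s}}{128}\,T\Gamma\,
\|F-\langle F\rangle\|^2 .
\end{equation}
This completes the proof of (\ref{main}), with $K_1=\Delta^{-s}/128$.
Absorbing local errors into an orthogonal decomposition is in the spirit
of the constrained Poincar\'e inequality of Ref.\ \cite{MT}. That
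inequality needs an ordering of the sites, whose role is taken here by
the reduced rates.

\section{Some simple examples}
\label{examples}

In this section $f_\mu(x)=Jx^2/2$, so that $\sigma^2=2T/J$.

We begin with the two-variable model of Ref.\ \cite{WG}, for which
$\mathcal{C}_1=(x^2)^2$ and $\mathcal{C}_2=(x^1)^2$. A cage with one site
in $S$ has $\ell^{-2}\ge1$, with equality when $b=\sigma$. A cage with
both sites has $\sum\ell_\mu^{-2}=b_2^2/b_1^2+b_1^2/b_2^2\ge2$. Thus
$\Gamma=1$ and $\tau\asymp1/T$. The relaxation time is finite even though
the origin lies at infinite geodesic distance.

This model is marginal. Take instead $\mathcal{C}_1=|x^2|^{a}$ and
$\mathcal{C}_2=|x^1|^{a'}$, and write $b_\mu=\sigma e^{-w_\mu}$. The two
terms of the sum are proportional to $e^{2w_1-aw_2}$ and
$e^{2w_2-a'w_1}$. Both exponents can be made large and negative if
$aa'>4$, while at least one is non-negative if $aa'\le4$. Hence $\tau$ is
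finite if and only if $aa'\le4$.

Our second example shows that the sum in (\ref{Gamma}) cannot be replaced
by its largest term. Consider a ring of $N$ sites with
$\mathcal{C}_\mu=\eta+(x^{\mu-1})^4$, where $0<\eta\le1$ softens the
constraint \cite{soft}. Set $\sigma=1$ and $v_\mu=b_\mu^{-2}$. Then
$\ell_\mu^{-2}=v_\mu(\eta+v_{\mu-1}^{-2})\ge2\sqrt\eta\,v_\mu/v_{\mu-1}$.
If $S$ is the whole ring the sum is at least $2N\sqrt\eta$, with equality
at $v_\mu=\eta^{-1/2}$. Otherwise some term is at least $1$, and a single
site gives $1+\eta$. Therefore
$\tau^{-1}\asymp T\min(1,N\sqrt\eta)$. No single geodesic accounts for
the factor $N$.

The third example is cooperative. We take a chain of $N\ge4$ sites, with
$x=\sigma$ held fixed beyond its ends, and the two-spin facilitated
constraint
\begin{equation}
\label{chain}
\mathcal{C}_\mu=\eta+(x^{\mu-1}x^{\mu+1})^2,\qquad 0<\eta\le\sigma^4 .
\end{equation}
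With $v_\mu=\sigma^2/b_\mu^2$ and $\lambda=(\sigma^4/\eta)^{1/3}$, the
widths are given by
\begin{equation}
\gamma_\mu\equiv\frac{1}{\sigma^2\ell_\mu^{2}}
=\frac{v_\mu}{\lambda^3}+\frac{v_\mu}{v_{\mu-1}v_{\mu+1}} .
\end{equation}
Label the leftmost site of $S$ by $1$. If $2\notin S$ then
$\gamma_1\ge1$. If $2\in S$ and $3\notin S$ then $\gamma_1\gamma_2\ge1$.
Otherwise
$\gamma_1\gamma_2\gamma_3\ge(v_1/v_2)(v_2/v_1v_3)(v_3/\lambda^3)
=\lambda^{-3}$. In every case $\sum_S\gamma_\mu\ge1/\lambda$. Conversely,
the four-site cage $v=(\lambda,\lambda^2,\lambda^2,\lambda)$ has
$\sum_S\gamma_\mu\le8/\lambda$. Uniformly in $N$, then,
\begin{equation}
\label{third}
\tau\asymp J^{1/3}\,T^{-4/3}\,\eta^{-1/3}.
\end{equation}
If the constraint is violated at an activated rate $\eta=e^{-U/T}$,
relaxation at low temperature is Arrhenius with a barrier of exactly
$U/3$.

\section{A geometrical transition on the lattice}
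\label{lattice}

We now turn to general power-law constraints on $\mathbb{Z}^d$,
\begin{equation}
\label{family}
\mathcal{C}_\mu(x)=\sum_{a\in\mathcal{A}}\ \prod_j|x^{\mu+j}|^{a_j}.
\end{equation}
Here $\mathcal{A}$ is a finite, non-empty set of rules. Each rule is a
non-zero vector of exponents $a_j\ge0$, with finite support in
$\mathbb{Z}^d\setminus\{0\}$ and degree $|a|=\sum_ja_j$. All sites have
the same energy function. The system occupies a finite region $\Lambda$,
outside which $x^\nu=\sigma$. Properties (i)--(iii) hold with $z$ and
$\Delta$ independent of $\Lambda$. Define
\begin{equation}
\label{rho}
\rho(a)=\inf_{\theta\in\mathbb{R}^d}\frac12\sum_ja_je^{\theta\cdot j},
\qquad
\rho=\min_{a\in\mathcal{A}}\rho(a).
\end{equation}

We show that this one number decides the nature of relaxation. {\em If
$\rho\le1$ then $\tau\le\sigma^{2-|a|}/K_1T$ for every $\Lambda$, where
$a$ is any rule with $\rho(a)\le1$. If $\rho>1$ then $\tau=\infty$ for
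every sufficiently large $\Lambda$.}

Suppose first that $\rho(a)\le1$. For a given cage write
$b_\mu=\sigma e^{-w_\mu}$, where $w\ge0$ vanishes outside $S$. Then
\begin{equation}
\ell_\mu^{-2}\ge\sigma^{|a|-2}\exp\Big(2w_\mu-\sum_ja_jw_{\mu+j}\Big).
\end{equation}
Given $\delta>0$, choose $\theta$ with
$\sum_ja_je^{\theta\cdot j}\le2+\delta$. Let $\mu\in S$ maximise
$w_\mu e^{-\theta\cdot\mu}$. At this site
$w_{\mu+j}\le w_\mu e^{\theta\cdot j}$ for all $j$, so the exponent above
is at least $-\delta\max w$. Letting $\delta\to0$ for the fixed cage
gives $\sum_S\ell_\mu^{-2}\ge\sigma^{|a|-2}$. The claim follows from
(\ref{main}).

For the converse we define a {\em jam} to be a non-zero, finitely
supported function $w\ge0$ on $\mathbb{Z}^d$ such that
\begin{equation}
\label{jam}
\sum_ja_jw_{\mu+j}\ge2w_\mu+1
\quad\mbox{for all $a\in\mathcal{A}$ and all $\mu$ with $w_\mu>0$}.
\end{equation}
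Let $S$ be its support, and take $b_\mu=\sigma t^{-w_\mu}$ with $t\ge1$.
Every width $\ell_\mu$ with $\mu\in S$ is then at least a constant times
$\sqrt t$. So $\Gamma=0$ as soon as $\Lambda$ contains the support of a
jam. It remains to construct a jam when $\rho>1$.

Fix a rule $a$, and let $\xi$ range over probability vectors on its
support. By the Gibbs variational formula,
\begin{equation}
\ln\sum_j\tfrac12a_je^{\theta\cdot j}
=\max_\xi\sum_j\xi_j\left[\ln(a_j/2\xi_j)+\theta\cdot j\right].
\end{equation}
The sum on the right is continuous and concave in $\xi$, which lies in a
compact simplex, and is affine in $\theta$. The minimax theorem
\cite{Sion} therefore lets us exchange $\inf_\theta$ and $\max_\xi$.
Since $\rho(a)>1$, there is a $\xi$ with $\sum_j\xi_j\,j=0$ and
$\sum_j\xi_j\ln(a_j/2\xi_j)>0$. The vectors of zero mean form a polytope
with rational vertices, so we may take $\xi$ to be rational.

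Let $(\mathcal{M}_aw)_\mu=\frac12\sum_ja_jw_{\mu+j}$, and let $\delta_0$
be the indicator of the origin. If all the $n\xi_j$ are integers,
counting closed walks with $n\xi_j$ steps of type $j$ gives
\begin{equation}
(\mathcal{M}_a^n\delta_0)_0\ge n!\prod_j\frac{(a_j/2)^{n\xi_j}}{(n\xi_j)!}.
\end{equation}
By Stirling's formula this exceeds $1$ for some large $n$. Write the
left-hand side as $\lambda_a^n$, with $\lambda_a>1$, and put
$w^a=\sum_{i=0}^{n-1}\lambda_a^{-i}\mathcal{M}_a^i\delta_0$. Then
\begin{equation}
\mathcal{M}_aw^a=\lambda_a\left(w^a-\delta_0
+\lambda_a^{-n}\mathcal{M}_a^n\delta_0\right)\ge\lambda_aw^a .
\end{equation}
This inequality survives convolution with any non-negative function. The
convolution $w$ of all the $w^a$ thus satisfies
$\mathcal{M}_aw\ge\lambda_aw$ for every rule at once. It has finite
support, so a large multiple of it is a jam. This completes the proof.

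If all rules have the same degree, a one-site cage gives
$\Gamma\le|\mathcal{A}|\,\sigma^{|a|-2}$. In that case $\tau$ is of order
$\sigma^{2-|a|}/T$ up to and including $\rho=1$, and then jumps to
infinity. The equilibrium distribution is the same on both sides.

As an illustration, let $\mathcal{C}_\mu$ be the sum of
$\prod|x^\nu|^\alpha$ over all sets of $m$ nearest neighbours of $\mu$.
This is the continuous $m$-spin facilitated FA model. A pair of opposite
neighbours contributes $\alpha$ to $\rho(a)$, and an unpaired neighbour
contributes nothing. Hence $\rho=\alpha\max(m-d,0)$. Relaxation is always
exponential for $m\le d$. For $m>d$ it is exponential exactly when
$\alpha\le1/(m-d)$, although the discrete model then has finite blocked
clusters.

\section{Relaxation beyond the transition}
\label{persistence}

When $\rho>1$ the geometry still determines how the system relaxes. Let
$P(t)$ be the persistence function, the probability in equilibrium that
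$x^0$ does not vanish during a time $t$. Let $D(x)$ be the geodesic
distance from $x$ to the plane $x^0=0$. Since large mobilities cost
energy, we allow only paths on which each $|x^\nu|$ stays below the
larger of $\sigma$ and its initial value. Define
\begin{equation}
Q(t)={\rm Prob}\big(D>\sqrt{Tt}\,\big),
\qquad
\kappa=\inf_{\rm jams}\ \sum_\mu w_\mu .
\end{equation}
The function $Q$ involves only the metric and the equilibrium
distribution. For each choice of support, the minimisation in $\kappa$ is
a linear programme.

We now show that, {\em for $\rho>1$ and fixed $T$,}
\begin{equation}
\label{power}
P(t)=t^{-\kappa+o(1)},\qquad Q(t)=t^{-\kappa+o(1)} .
\end{equation}
{\em More precisely, for each $\delta>0$ there are a time $t_0$ and a
finite region $\Lambda_0$ such that both functions lie between
$t^{-\kappa-\delta}$ and $t^{-\kappa+\delta}$ for all $t\ge t_0$ and all
$\Lambda\supset\Lambda_0$.}

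We use the variables $y$, in which $D/\sqrt T$ is measured with the
metric $\sum_\mu(dy^\mu)^2/c_\mu$. Below, $K$ denotes positive constants
that do not depend on $t$ or $\Lambda$. The dynamics is symmetric under
$y^0\to-y^0$. On functions that are odd in $y^0$, $e^{tL}$ therefore acts
as the diffusion killed at $y^0=0$. With $G={\rm sgn}\,y^0$ this gives
$P(t)=\langle G\,e^{tL}G\rangle$. It also shows that $e^{tL}$ preserves
the cone of odd functions that are non-negative for $y^0>0$.

{\em Lower bounds.} Take a jam $w$, translated so that its support $S$
contains $0$, and put $h_\mu=t^{-w_\mu}$. By (\ref{jam}),
$c_\mu(h)\le Kh_\mu^2/t$ on $S$. Let $\tilde F=G|F|$, with $F$ as in
(\ref{trial}). Then $\|\tilde F\|^2\ge t^{-\sum w}/K$, and
$\mathcal{E}(\tilde F)\le K\|\tilde F\|^2/t$ by (\ref{upper}). Both
$G-\tilde F$ and $G+\tilde F$ lie in the cone, so
$\langle(G-\tilde F)\,e^{tL}(G+\tilde F)\rangle\ge0$. Together with
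Jensen's inequality for the spectral measure of $\tilde F$, this gives
\begin{equation}
P(t)\ge\langle\tilde F\,e^{tL}\tilde F\rangle\ge
\|\tilde F\|^2e^{-t\mathcal{E}(\tilde F)/\|\tilde F\|^2}
\ge t^{-\sum w}/K .
\end{equation}

Next suppose that $h_\mu/4\le|y^\mu|\le h_\mu/2$ on $S$, and that
$|y^\nu|\le1$ on the other neighbours of $S$. This has probability at
least $t^{-\sum w}/K$. An allowed path to $y^0=0$ must move some
coordinate $\mu\in S$ by $h_\mu/4$ before any $|y^\nu|$ with $\nu\in S$
exceeds $h_\nu$. Until then $c_\mu\le c_\mu(h)$, so $D\ge\sqrt{Tt}/K$.
Rescaling $t$ by a constant gives $Q(t)\ge t^{-\sum w}/K$. We may take
$\sum w$ as close to $\kappa$ as we wish.

{\em Upper bounds.} Let $A$ be the largest degree of a rule. Fix a large
number $q$, and put
\begin{equation}
q'=q-A-3>0,\qquad M=\kappa q',\qquad R=t^{1/q}\ge2 .
\end{equation}
We now measure depth on a coarser scale. Let $I_0=\{|y|>1/R\}$ and
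$I_k=\{R^{-k-1}<|y|\le R^{-k}\}$ for $k\ge1$. Site $\nu$ has depth
$k_\nu$ if $y^\nu\in I_{k_\nu}$. Let $W\subset\Lambda$ be the cube around
$0$ whose half-side is $M+1$ times the range of the constraint. A
{\em cell} is a specification of the depths in $W$, and it is {\em good}
if $\sum_Wk_\nu<M$. The number of good cells does not depend on $t$.
Since ${\rm Prob}(|y|\le R^{-k})\le eR^{-k}$, the other cells have total
probability at most $KR^{-M}$.

Call a site $\mu$ with $\partial\mu\subset W$ {\em loose} if
$\sum_ja_jk_{\mu+j}<2k_\mu+q'$ for some rule $a$. Throughout the cell, a
loose site has
\begin{equation}
\label{loose}
c_\mu(y)\ge R^{-A-2k_\mu-q'}/K=R^{3-2k_\mu}/Kt .
\end{equation}

In every good cell, either site $0$ is loose or some other site of
positive depth is loose. To see this, let $S$ consist of $0$ and the
sites reached from it by steps $\mu\to\nu\in\partial\mu$ with
$k_\nu\ge1$. A self-avoiding path of this kind has fewer than $M$ steps,
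so $S$ and its neighbours lie in $W$. Suppose that no site of $S$ is
loose. Then $w=k\,{\bf 1}_S/q'$ obeys the inequality in (\ref{jam}) at
every site of $S$, and in particular is non-zero. It is therefore a jam
with $\sum w<M/q'=\kappa$, which is impossible.

We can thus lower the depth of one loose site after another by one unit,
staying among good cells, until site $0$ is loose. This takes fewer than
$M$ moves. A move brings $|y^\mu|$ out to $R^{1-k_\mu}\le1$, and by
(\ref{loose}) has length at most $K\sqrt{t/R}$. A final move brings $y^0$
to zero. On good cells, then, $D\le K(1+|y^0|)\sqrt{Tt/R}$. By
(\ref{onesite}),
\begin{equation}
\label{Qupper}
Q(t)\le KR^{-M}+Ke^{-\sqrt R/K}.
\end{equation}

The same moves bound $P(t)$. For a function $\psi$ of one variable,
\begin{align}
\langle\psi^2{\bf 1}_{I_k}\rangle&\le
K\langle\psi^2{\bf 1}_{I_{k-1}}\rangle+KR^{2-2k}\|\psi'\|^2
&&(k\ge1),\label{move}\\
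\langle\psi^2{\bf 1}_{I_k}\rangle&\le KR^{-2k}\|\psi'\|^2
&&(k\ge0,\ \psi\mbox{ odd}).\label{last}
\end{align}
For (\ref{move}), put $l=R^{1-k}$ and use
$\psi(y)^2\le2\psi(y')^2+4l\int_{-l}^l\psi'^2$, valid for $|y|,|y'|\le l$.
Average over $y'\in(l/2,l]\subset I_{k-1}$ and integrate over $y\in I_k$,
recalling that $\omega$ varies by at most a factor $e$. Equation
(\ref{last}) follows from (\ref{hardy}) if $k=0$, and from
$\psi(y)^2\le|y|\int_0^{|y|}\psi'^2$ if $k\ge1$.

Let $F$ be odd in $y^0$. Apply (\ref{move}) at each move and (\ref{last})
at the final one. By (\ref{loose}), each gradient term is at most
$K(t/R)\,\mathcal{E}(F)$. Summing over the good cells gives
$\langle F^2{\bf 1}_{\rm good}\rangle\le K(t/R)\,\mathcal{E}(F)$, which
extends by closure to all odd $F$ in the domain of $\mathcal{E}$. If also
$|F|\le1$, we obtain
\begin{equation}
\|F\|^2\le K(t/R)\,\mathcal{E}(F)+KR^{-M}.
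\end{equation}
This is a weak Poincar\'e inequality, and we use it in the standard way
\cite{Rockner-Wang}. The function $F=e^{t'L}G$ is odd, has $|F|\le1$, and
obeys $d\|F\|^2/dt'=-2\mathcal{E}(F)$. Integrating up to $t'=t/2$, where
$\|F\|^2=P(t)$, yields
\begin{equation}
\label{Pupper}
P(t)\le KR^{-M}+e^{-R/K}.
\end{equation}
In (\ref{Qupper}) and (\ref{Pupper}) we have $R^{-M}=t^{-\kappa q'/q}$,
and $q'/q\to1$ as $q\to\infty$. This proves (\ref{power}).

For an explicit case we return to the chain (\ref{chain}), now with
$\eta=0$. It has $\rho=2$, and (\ref{jam}) reads
$w_{\mu-1}+w_{\mu+1}\ge w_\mu+\frac12$. It suffices to consider jams
supported on an interval $1,\ldots,n$. Adding the conditions at two
adjacent sites gives $w_{\mu-1}+w_{\mu+2}\ge1$. Lengths $n=1,2$ are
impossible. For $n=3$ we need $w_1,w_3\ge1$ and $w_2\ge\frac32$. For
$n\ge4$ we have $w_3\ge1$, $w_1+w_4\ge1$ and $w_2+w_5\ge1$. So
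$\sum w\ge3$, and this value is attained by $w=(\frac12,1,1,\frac12)$.
Hence
\begin{equation}
P(t)=t^{-3+o(1)} .
\end{equation}
The optimal jam has the same shape as the cage that led to
(\ref{third}).

\section{Conclusions}
\label{conclusions}

We have shown that the geometrical picture of Ref.\ \cite{WG} determines
relaxation times quantitatively, in systems of any size. The bottlenecks
are boxes in configuration space that are narrow in mobility but wide in
the metric, and the widest of them sets the spectral gap to within a
constant factor. For power-law constraints on a lattice this gives an
exact criterion for exponential relaxation. Where the criterion fails,
the fraction of sites that persist for a time $t$ has the same decay
exponent as the fraction of configurations lying farther than
$\sqrt{Tt}$ from relaxation. None of these results assumes that individual
trajectories stay close to geodesics.

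The results have limits. The constants in (\ref{main}) are not optimal,
and (\ref{power}) leaves room for logarithmic corrections. The doubling
condition excludes constraints that vanish below a threshold mobility,
so our formula does not cover the super-Arrhenius regime of discrete KCMs
\cite{book}. Within the class considered here, however, the energy
supplies only the thermal widths, and the rest of the relaxation time is
fixed by the metric.

\begin{thebibliography}{99}

\bibitem{Garrahan-Chandler} J.P. Garrahan and D. Chandler, Phys. Rev.
Lett. {\bf 89}, 035704 (2002).

\bibitem{FA} G.H. Fredrickson and H.C. Andersen, Phys. Rev. Lett.
{\bf 53}, 1244 (1984).

\bibitem{East} J. J\"ackle and S. Eisinger, Z. Phys. B {\bf 84}, 115
(1991).

\bibitem{Ritort-Sollich} F. Ritort and P. Sollich, Adv. Phys. {\bf 52},
219 (2003).

\bibitem{book} I. Hartarsky and C. Toninelli, ``Kinetically constrained
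models'', e-print arXiv:2412.13634 (2024).

\bibitem{WG} S. Whitelam and J.P. Garrahan, ``Geometrical picture of
dynamical facilitation'', e-print cond-mat/0401551 (2004).

\bibitem{Wang-Stratt} C. Wang and R.M. Stratt, e-print arXiv:0706.4295
(2007).

\bibitem{Graham} R. Graham, Z. Phys. B {\bf 26}, 397 (1977).

\bibitem{Yasuda} K. Yasuda, Z. Xiong, Z. Hou, K. Ishimoto, X. Xu and
S. Komura, e-print arXiv:2606.13617 (2026).

\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli,
Probab. Theory Relat. Fields {\bf 140}, 459 (2008).

\bibitem{MT} F. Martinelli and C. Toninelli, Ann. Probab. {\bf 47}, 324
(2019).

\bibitem{Hino-Ramirez} M. Hino and J.A. Ram\'{\i}rez, Ann. Probab.
{\bf 31}, 1254 (2003).

\bibitem{Fefferman-Phong} C. Fefferman and D.H. Phong, ``Subelliptic
eigenvalue problems'', in Conference on Harmonic Analysis in Honor of
Antoni Zygmund (Wadsworth, Belmont, 1983). The idea of estimating a
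spectrum by testing on boxes, and of using the uncertainty principle for
the converse bound, is developed in C. Fefferman, Bull. Amer. Math. Soc.
{\bf 9}, 129 (1983).

\bibitem{Franchi-Lanconelli} B. Franchi and E. Lanconelli, Ann. Scuola
Norm. Sup. Pisa {\bf 10}, 523 (1983).

\bibitem{Robinson-Sikora} D.W. Robinson and A. Sikora, e-prints
math/0607584 (2006) and arXiv:1305.6998 (2013).

\bibitem{Milman} E. Milman, Invent. Math. {\bf 177}, 1 (2009).

\bibitem{BGS} F. Baudoin, M. Gordina and R. Sarkar, e-print
arXiv:2403.18799 (2024).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, ``Dirichlet Forms
and Symmetric Markov Processes'' (de Gruyter, Berlin, 1994).

\bibitem{Landau-Pollak} H.J. Landau and H.O. Pollak, Bell Syst. Tech. J.
{\bf 40}, 65 (1961). To check the inequality, let $B$ be the row of
operators $(\Pi,\ \Pi')$. Then $BB^*=\Pi+\Pi'$, while $B^*B$ has diagonal
blocks of norm at most $1$ and off-diagonal blocks of norm
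$\|\Pi\Pi'\|$.

\bibitem{soft} Softened constraints in discrete KCMs are studied in Y.S.
Elmatad, R.L. Jack, D. Chandler and J.P. Garrahan, Proc. Natl. Acad. Sci.
USA {\bf 107}, 12793 (2010).

\bibitem{Sion} M. Sion, Pacific J. Math. {\bf 8}, 171 (1958).

\bibitem{Rockner-Wang} M. R\"ockner and F.-Y. Wang, J. Funct. Anal.
{\bf 185}, 564 (2001).

\end{thebibliography}
\end{document}
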